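# A single-letter formula for the secrecy capacity of the arbitrarily varying wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldfeld, Cuff and Permuter found the correlated-random semantic-security capacity of the arbitrarily varying wiretap channel (AVWTC) when the state type is close to one prescribed distribution. We give a single-letter formula for every closed convex set of state distributions. This includes the unconstrained AVWTC, for which only a multi-letter formula was known. The formula is additive, which disproves the super-activation conjecture of Nötzel, Wiese and Boche. We also determine the capacity without shared randomness, under any convex constraint, when the distinct main-channel matrices are affinely independent. No assumption is made on the eavesdropper's channels.

## 1. Model

All alphabets are finite, logarithms are binary, and $\|\cdot\|$ is the $\ell_1$ norm. Bold letters denote sequences of length $n$, and $\nu_{\mathbf s}$ is the type of $\mathbf s$.

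An AVWTC consists of channels $W_s:\mathcal X\to\mathcal P(\mathcal Y)$ to the receiver and $V_s:\mathcal X\to\mathcal P(\mathcal Z)$ to the eavesdropper, for $s\in\mathcal S$. A state sequence $\mathbf s$ gives the product channels $W_{\mathbf s}$ and $V_{\mathbf s}$. For $q\in\mathcal P(\mathcal S)$ put $W_q=\sum_s q(s)W_s$.

Fix a nonempty closed convex set $\mathcal Q\subseteq\mathcal P(\mathcal S)$. Call $\mathbf s$ *$\delta$-admissible* if some $q\in\mathcal Q$ satisfies $\|\nu_{\mathbf s}-q\|\le\delta$ and $\operatorname{supp}\nu_{\mathbf s}\subseteq\operatorname{supp}q$.

A *code* consists of a message set $\mathcal M$, a stochastic encoder and a decoder. A *correlated-random (CR) code* is a finitely supported random choice $\gamma$ of a code with message set $\mathcal M$.

- Its *error* is the maximum, over messages and admissible $\mathbf s$, of the error probability averaged over $\gamma$.
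- Its *leakage* is the maximum of $I(M;\mathbf Z_{\mathbf s})$ over all values of $\gamma$, all admissible $\mathbf s$ and all message distributions.

A rate $R$ is achievable if, for some $\delta>0$, there are CR codes with $\liminf\frac1n\log|\mathcal M|\ge R$ whose error and leakage tend to zero. The supremum of achievable rates is $C_{\rm R}(\mathcal Q)$. Requiring $\gamma$ to be constant defines the unassisted capacity $C_{\rm U}(\mathcal Q)$.

When $\mathcal Q$ is a point, this is the type-constrained model of [1], up to rescaling $\delta$. When $\mathcal Q=\mathcal P(\mathcal S)$, it is the unconstrained AVWTC.

Write $Y_q$ and $Z_s$ for the outputs of $W_q$ and $V_s$ on input $X$. Define
$$C_{\rm S}(q,r)=\max_{P_{UX},\ |\mathcal U|\le|\mathcal X|}\Big[I(U;Y_q)-\sum_s r(s)I(U;Z_s)\Big].$$
This is the Csiszár–Körner secrecy capacity [10] of the memoryless wiretap channel $(W_q,\tilde V_r)$, where $\tilde V_r(s,z|x)=r(s)V_s(z|x)$.

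## 2. Known and new results

### Known results

The main theorem of Goldfeld, Cuff and Permuter [1] is $C_{\rm R}(\{q\})=C_{\rm S}(q,q)$. For closed convex $\mathcal Q$, their Theorem 2 gives the lower bound
$$\max_{P_{UX}}\Big[\min_{q\in\mathcal Q}I(U;Y_q)-\max_{r\in\mathcal Q}\sum_s r(s)I(U;Z_s)\Big].\tag{1}$$
Their Theorem 3 states an upper bound with an additional time-sharing variable. They leave the unassisted capacity open, even for a single type.

For the unconstrained AVWTC, Wiese, Nötzel and Boche [2] proved the multi-letter strong-secrecy formula
$$\lim_{k\to\infty}\frac1k\max_{P_{UX^k}}\Big[\min_q I(U;Y_q^k)-\max_{s^k}I(U;Z^k_{s^k})\Big].\tag{2}$$
They noted that it was unclear whether a single-letter formula exists. A multi-letter formula with cost constraints is in [5].

Nötzel, Wiese and Boche [3] showed that the unassisted capacity is zero if the main channel is symmetrizable, and equals (2) otherwise. Their Conjecture 1 asserts that (2) can vanish for two channels and be positive for their product. In May 2026, Boche, Cai, Chen and Geitz [4] extended (2) to semantic security and described the single-letter capacity as still unknown.

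Other single-letter capacities are known under degradedness or less-noisy hypotheses [6, 7, 8]. Chen, He, Ying and Luo [8] also give a superposition lower bound under cost constraints.

### New results

**Theorem 1.** For every AVWTC and every nonempty closed convex $\mathcal Q$,
$$\boxed{\,C_{\rm R}(\mathcal Q)=\min_{q,r\in\mathcal Q}\ \max_{P_{UX},\ |\mathcal U|\le|\mathcal X|}\Big[I(U;Y_q)-\sum_s r(s)I(U;Z_s)\Big].\,}\tag{3}$$
At lower rates, error and leakage can be made exponentially small. The capacity is unchanged by any one of the following modifications.

- (a) We require only vanishing average error and $\max_{\mathbf s}I(M;\mathbf Z_{\mathbf s}|\gamma)=o(n)$, for uniform $M$.
- (b) We impose the exact constraint $\delta=0$, provided the rational points of $\mathcal Q$ are dense in $\mathcal Q$.
- (c) We allow any fixed error $\varepsilon<1$.

A one-point $\mathcal Q$ gives the main theorem of [1]. Taking $\mathcal Q=\mathcal P(\mathcal S)$ and using (a) shows that (2) equals (3).

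To state the unassisted result, let $P=P_{TUX}$ be a distribution with finite auxiliary alphabets, and put
$$F(P;q,r)=I(U;Y_q|T)-\sum_s r(s)I(U;Z_s|T),\qquad F_*(P)=\min_{q,r\in\mathcal Q}F(P;q,r),$$
$$\Gamma(p)=\min_{q,r\in\mathcal Q}\ \max_{P:\,P_X=p}F(P;q,r).$$
In the inner maximum, $|\mathcal T|,|\mathcal U|\le|\mathcal X|$ suffices. This follows from the support lemma, applied first to $U$ for each value of $T$ and then to $T$, each time preserving the law of $X$ and the objective.

A *symmetrizer* is a map $J:\mathcal X\to\mathcal P(\mathcal S)$ with $W_{J(x')}(\cdot|x)=W_{J(x)}(\cdot|x')$ for all $x,x'$. Write $pJ=\sum_xp(x)J(x)$, and define
$$\mathsf{Sym}=\{p:\ pJ\in\mathcal Q\text{ for some symmetrizer }J\},$$
$$\mathsf{Sym}^*=\{p:\ W_{pJ}=W_q\text{ for some symmetrizer }J\text{ and some }q\in\mathcal Q\}.$$
Both sets are compact, and $\mathsf{Sym}\subseteq\mathsf{Sym}^*$.

**Theorem 2.** With the convention $\sup\emptyset=0$,
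$$\sup_{p\notin\mathsf{Sym}^*}\Gamma(p)\ \le\ C_{\rm U}(\mathcal Q)\ \le\ \sup_{p\notin\mathsf{Sym}}\Gamma(p).$$
The bounds coincide in each of the following cases.

1. The distinct matrices among the $W_s$ are affinely independent.
2. $\mathcal Q$ contains every $q'$ such that $W_{q'}=W_q$ for some $q\in\mathcal Q$.
3. There is no symmetrizer. In this case $C_{\rm U}=C_{\rm R}$.

Case 1 includes every two-state AVWTC and every additive main channel $Y=X+S$, under any type constraint or convex constraint. Case 2 includes every unconstrained AVWTC.

**Corollary 3.** Consider the parallel product of two unconstrained AVWTCs, with state set $\mathcal S_1\times\mathcal S_2$. Its CR capacity is the sum of the two CR capacities, so Conjecture 1 of [3] is false. Its unassisted capacity is zero if both main channels have symmetrizers, and equals that same sum otherwise.

### Method and credit

The upper bound in (3) is of a known kind: it is the worst-channel bound for compound wiretap channels [9]. The new point is that it is always achievable.

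The objective is convex in $(q,r)$, so a mixed strategy over $P_{UX}$ approaches the min–max value. The analogy with a zero-sum game is remarked on in [1], in connection with their upper bound. A fixed time-sharing schedule does not implement the mixed strategy, because the states can be tailored to the schedule. We let the sender choose privately among exponentially many schedules, at small rate. Every state sequence then looks independent of almost all of them.

Superposition coding for secrecy is not new [8, 13, 14], and the intermediate Proposition 7 may overlap with the lower bound of [8]. Hidden time-sharing is also used in fingerprinting [15]. We use a standard soft-covering calculation [16], concentration as in Ahlswede's elimination technique [12], and the symmetrization and type-counting methods of Csiszár and Narayan [11]. For Theorem 2, a pilot argument transfers non-symmetrizability from $X$ to the auxiliary alphabet.

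## 3. The minimax step

The function $F(P;q,r)$ is convex in $(q,r)$, because mutual information is convex in the channel and the second term is linear in $r$.

It is also continuous in $(q,r)$, **uniformly over all $P$ and all auxiliary alphabets**. Indeed, $I(U;Y_q|T)$ is a difference of averages of entropies $H(pW_q)$, and the second term is $\log|\mathcal Z|$-Lipschitz in $r$. In particular, all minima over $(q,r)$ in this paper are attained.

**Lemma 4.** We have
$$\sup_PF_*(P)=\min_{q,r\in\mathcal Q}C_{\rm S}(q,r),\qquad \sup_{P:\,P_X=p}F_*(P)=\Gamma(p).$$

*Proof.* Since $F$ is an average over $T$, we have $\sup_PF(P;q,r)=C_{\rm S}(q,r)$. Both claims therefore say that $\sup\min F=\min\sup F$ for a class of distributions $P$. Only "$\ge$" needs proof.

Let $v<\min\sup F$. The relatively open sets $\{(q,r):F(P;q,r)>v\}$ cover $\mathcal Q^2$. Take a finite subcover, given by $P_1,\dots,P_d$. The set
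$$\{z\in\mathbb R^d:\text{ for some }(q,r)\in\mathcal Q^2,\ z_j\ge F(P_j;q,r)\text{ for all }j\}$$
is convex and disjoint from $(-\infty,v)^d$. A separating hyperplane gives a probability vector $\lambda$ with $\sum_j\lambda_jF(P_j;q,r)\ge v$ on all of $\mathcal Q^2$.

Form $P$ by drawing $j\sim\lambda$, sampling from $P_j$, and appending $j$ to $T$. Then $P$ is in the same class and $F(P;\cdot)=\sum_j\lambda_jF(P_j;\cdot)\ge v$. ∎

## 4. Achievability in Theorem 1

We use two standard facts about types. There are only polynomially many of them. Also, if $\mathbf b$ is fixed and the $C_i\sim\Lambda(\cdot|b_i)$ are independent, then
$$\Pr[(\mathbf b,\mathbf C)\text{ has type }\Pi]\le2^{-nD(\Pi\|\Pi_B\times\Lambda)}.\tag{4}$$

### Parameters

Fix $P$ and $0<R<F_*(P)$. Put
$$I_B=\min_{q\in\mathcal Q}I(U;Y_q|T),\qquad I_E=\max_{r\in\mathcal Q}\sum_sr(s)I(U;Z_s|T),$$
$$\eta=\tfrac18(I_B-I_E-R)>0,\qquad R_0=R+I_E+3\eta,\qquad\theta=R_0+3\eta=I_B-2\eta.$$
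Let $\beta\in(0,\eta]$ be arbitrary; its value matters only in Section 6. Choose $\delta\in(0,\beta]$ so small that every admissible type $\nu$ satisfies
$$I(U;Y_\nu|T)\ge I_B-\eta,\qquad\sum_s\nu(s)I(U;Z_s|T)\le I_E+\eta.\tag{5}$$
Take $|\mathcal M|=\lceil2^{nR}\rceil$ and $L=\lceil2^{n(I_E+3\eta)}\rceil$, so that $|\mathcal M|L\le4\cdot2^{nR_0}$.

Let $A=(T,U)$, with alphabet $\mathcal A=\operatorname{supp}P_{TU}$. Write $W_s(y|a)=\sum_xP(x|a)W_s(y|x)$. Define $V_s(z|a)$ and $V_s(z|t)$ in the same way.

### Pages

A random *page* $\mathcal C$ is generated as follows. Draw $\mathbf t\sim P_T^n$. Given $\mathbf t$, draw $\mathbf u(m,l)\sim P^n_{U|T}(\cdot|\mathbf t)$ independently, for $m\in\mathcal M$ and $1\le l\le L$. The *codewords* of the page are $\mathbf a(m,l)=(\mathbf t,\mathbf u(m,l))$. Codewords with different indices count as different.

Say that $\mathbf a$ *matches* $\mathbf y$ if their joint type $\Pi$ satisfies
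$$\|\Pi_A-P_A\|\le\beta\quad\text{and}\quad I_\Pi(U;Y|T)\ge\theta.$$
Put
$$D_{\mathcal C}(m,\mathbf s)=D\Big(\frac1L\sum_lV_{\mathbf s}(\cdot|\mathbf a(m,l))\ \Big\|\ V_{\mathbf s}(\cdot|\mathbf t)\Big).$$

**Lemma 5.** There are $c\in(0,\beta/2]$ and $B\ge1$ such that the following hold for all large $n$, all admissible $\mathbf s$ and all $m,l$.

1. Let $\mathbf Y\sim W_{\mathbf s}(\cdot|\mathbf a(m,l))$. With probability at least $1-2^{-cn}$, the codeword $\mathbf a(m,l)$ matches $\mathbf Y$ and no other codeword of the page does.
2. For each fixed $\mathbf y$, the probability that some codeword of the page matches $\mathbf y$ is at most $2^{-cn}$.
3. $0\le D_{\mathcal C}(m,\mathbf s)\le Bn$ and $\mathbb E D_{\mathcal C}(m,\mathbf s)\le2^{-cn}$.

*Proof.* Fix $\mathbf t$ and $\mathbf y$. We have $D(\Pi\|\Pi_{TY}\times P_{U|T})\ge I_\Pi(U;Y|T)$. So by (4), a fresh codeword matches $\mathbf y$ with probability at most $\mathrm{poly}(n)2^{-n\theta}$. A union bound over the page gives $\mathrm{poly}(n)2^{-3n\eta}$. This proves part 2. It also handles the other codewords in part 1, since they are independent of $\mathbf Y$ given $\mathbf t$.

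For the transmitted codeword, the pairs $(A_i,Y_i)$ are independent, and the average of their laws is $P_A\times W_{\nu_{\mathbf s}}$. By Hoeffding's inequality, their joint type is within any fixed distance of this average, except with probability exponentially small uniformly in $\mathbf s$. Part 1 follows from (5) and the uniform continuity of conditional mutual information.

For part 3, choose $B\ge1$ such that every positive $V_s(z|t)$ is at least $2^{-B}$. Since $V_s(\cdot|t,u)\ll V_s(\cdot|t)$ for $(t,u)\in\mathcal A$, we get $D_{\mathcal C}\le Bn$.

Let $\mathbf Z\sim V_{\mathbf s}(\cdot|\mathbf a(m,1))$ and $\imath=\log\frac{V_{\mathbf s}(\mathbf Z|\mathbf a(m,1))}{V_{\mathbf s}(\mathbf Z|\mathbf t)}$. Use symmetry in $l$, and then Jensen's inequality over the codewords with $l\ne1$:
$$\mathbb ED_{\mathcal C}(m,\mathbf s)=\mathbb E\log\frac{\sum_lV_{\mathbf s}(\mathbf Z|\mathbf a(m,l))}{L\,V_{\mathbf s}(\mathbf Z|\mathbf t)}\le\mathbb E\log\Big(1+\frac{2^\imath}L\Big).$$
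The variable $\imath$ is a sum of $n$ independent, uniformly bounded terms, and $\imath\le Bn$. Because $\mathbf t$ is i.i.d. and $\mathbf s$ is fixed,
$$\mathbb E\,\imath=n\sum_s\nu_{\mathbf s}(s)I(U;Z_s|T)\le n(I_E+\eta).$$
Hoeffding's inequality gives $\Pr[\imath>n(I_E+2\eta)]\le2^{-c'n}$, with $c'>0$ independent of $\mathbf s$. Hence
$$\mathbb ED_{\mathcal C}(m,\mathbf s)\le\log(1+2^{-n\eta})+(1+Bn)2^{-c'n}.$$
A small enough $c$ gives all three parts. ∎

### Books

A random *book* consists of $N=\lceil2^{cn/2}\rceil$ independent pages $\mathcal C_1,\dots,\mathcal C_N$. To send $m$, the encoder privately picks a uniform page index $\kappa$ and a uniform $l$. It passes $\mathbf a_\kappa(m,l)$ through $P^n_{X|A}$ and transmits the result.

Call the book *secure* if $I(M;\mathbf Z_{\mathbf s})\le2^{-cn}+N^{-1/3}$ for every admissible $\mathbf s$ and every message distribution.

**Lemma 6.** A random book is secure with probability tending to one.

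*Proof.* For fixed $m$ and admissible $\mathbf s$, Lemma 5(3) and Hoeffding's inequality give
$$\Pr\Big[\frac1N\sum_kD_{\mathcal C_k}(m,\mathbf s)>2^{-cn}+N^{-1/3}\Big]\le\exp\Big(-\frac{2N^{1/3}}{B^2n^2}\Big).$$
This is doubly exponentially small, and there are only exponentially many pairs $(m,\mathbf s)$. So with probability tending to one, none of these events occurs.

Fix such a book. Since $\kappa$ is independent of $M$, every $P_M$ satisfies
$$I(M;\mathbf Z_{\mathbf s})\le I(M;\mathbf Z_{\mathbf s}|\kappa)\le\sum_mP_M(m)\frac1N\sum_kD_{\mathcal C_k}(m,\mathbf s)\le 2^{-cn}+N^{-1/3}.$$
The middle step is the inequality $I(M;Z)\le\sum_mP_M(m)D(P_{Z|m}\|\mu)$, valid for any distribution $\mu$. ∎

The decoder looks for a unique matching codeword in the whole book and outputs its message. By parts 1 and 2 of Lemma 5, for each $m$ and admissible $\mathbf s$ the error probability averaged over books is at most $N2^{-cn}$.

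Let the shared randomness $\gamma$ be a random book conditioned on being secure. For large $n$, this conditioning at most doubles the error, and every value of $\gamma$ is secure. So $R$ is achievable with exponentially small error and leakage. By Lemma 4, $C_{\rm R}(\mathcal Q)$ is at least the right side of (3).

## 5. Converse in Theorem 1

Fix $q,r\in\mathcal Q$. Let $(M,\mathbf X)$ have any joint law. Let $\mathbf Y_q$ and $\tilde{\mathbf Z}_r$ be conditionally independent outputs of $W_q^n$ and $\tilde V_r^n$ on input $\mathbf X$. With $T_i=(Y^{i-1},\tilde Z_{i+1}^n)$, the usual telescoping identity [10] gives
$$I(M;\mathbf Y_q)-I(M;\tilde{\mathbf Z}_r)=\sum_{i=1}^n\big[I(M;Y_i|T_i)-I(M;\tilde Z_i|T_i)\big]=nF(P;q,r).\tag{6}$$
Here $P$ is the law of $T=(i,T_i)$, $U=M$, $X=X_i$, with $i$ uniform. In particular, $P_X$ is the expected type of $\mathbf X$.

Now take CR codes satisfying the weak requirements in (a), with $M$ uniform. An i.i.d. state sequence with law $q$ or $r$ is admissible with probability $1-o(1)$. So the average error over $W_q^n$ is $o(1)$. Inadmissible sequences leak at most $n\log|\mathcal Z|$, so
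$$I(M;\tilde{\mathbf Z}_r|\gamma)=\sum_{\mathbf s}r^n(\mathbf s)I(M;\mathbf Z_{\mathbf s}|\gamma)=o(n).$$
Choose a value of $\gamma$ for which the error over $W_q^n$ plus $\frac1nI(M;\tilde{\mathbf Z}_r)$ is $o(1)$. For this code, Fano's inequality first gives $\log|\mathcal M|=O(n)$, and then
$$H(M|\mathbf Y_q)+I(M;\tilde{\mathbf Z}_r)=o(n).\tag{7}$$
By (6) and (7), $\log|\mathcal M|\le nC_{\rm S}(q,r)+o(n)$. Minimizing over $(q,r)$ proves (3) and (a).

**Proof of (b).** Achievability is immediate. For the converse we use a coupling, as in [1]. Take rational $q,r\in\mathcal Q$ and blocklengths for which both are types.

An i.i.d. state sequence with law $q$ can be changed into one of type exactly $q$ by altering $O(\sqrt n)$ entries in expectation, independently of the code and the input. The same holds for $r$. Let $\mathbf Y'$ and $\tilde{\mathbf Z}'$ be the outputs under the altered sequences, coupled to equal $\mathbf Y_q$ and $\tilde{\mathbf Z}_r$ at unaltered positions. Coordinatewise Fano inequalities and concavity of the binary entropy give
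$$H(\mathbf Y'|\mathbf Y_q)+H(\tilde{\mathbf Z}_r|\tilde{\mathbf Z}')=o(n).$$
For a suitable $\gamma$, (7) holds for the primed outputs. Also,
$$H(M|\mathbf Y_q)\le H(M|\mathbf Y')+H(\mathbf Y'|\mathbf Y_q),\qquad I(M;\tilde{\mathbf Z}_r)\le I(M;\tilde{\mathbf Z}')+H(\tilde{\mathbf Z}_r|\tilde{\mathbf Z}').$$
So (7) holds as stated. Density of the rational points and continuity of $C_{\rm S}$ finish the proof.

**Proof of (c).** Tyagi and Watanabe [17] proved the following for every discrete memoryless wiretap channel. Suppose codes have average error at most $\varepsilon_1$, and the total variation distance between $P_{M\mathbf Z}$ and $P_M\times P_{\mathbf Z}$ is at most $\varepsilon_2$, for uniform $M$. If $\varepsilon_1+\varepsilon_2<1$, their asymptotic rate is at most the secrecy capacity.

In our setting, some value of $\gamma$ has average error at most $\varepsilon+o(1)$ over $W_q^n$. Its total variation leakage over $\tilde V_r^n$ is $o(1)$, by Pinsker's inequality for each admissible $\mathbf s$. So the rate is at most $C_{\rm S}(q,r)$. This completes the proof of Theorem 1. ∎

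## 6. Proof of Theorem 2

### 6.1 Decoding without shared randomness

**Proposition 7.** Let $P$ and $\mathcal A$ be as in Section 4. Suppose there is no map $K:\mathcal A\to\mathcal P(\mathcal S)$ with
$$P_AK\in\mathcal Q\quad\text{and}\quad W_{K(a')}(\cdot|a)=W_{K(a)}(\cdot|a')\ \text{ for all }a,a'\in\mathcal A.\tag{8}$$
Then $C_{\rm U}(\mathcal Q)\ge F_*(P)$.

*Proof.* Fix $0<R<F_*(P)$. We use the books of Section 4 with a different decoder.

**Step 1: a pairwise test.** Let $\mathcal H$ be the compact set of distributions on $\mathcal A\times\mathcal A\times\mathcal Y$ of the form
$$P_A(a)P_A(a')W_{K(a')}(y|a),\qquad P_AK\in\mathcal Q.$$
Let $\mathcal H'$ be its image under exchanging $a$ and $a'$.

These sets are disjoint. A common point would give $K_1,K_2$ with $W_{K_1(a')}(\cdot|a)=W_{K_2(a)}(\cdot|a')$ for all $a,a'$. Then $(K_1+K_2)/2$ would satisfy (8), by convexity of $\mathcal Q$. Let $3\sigma>0$ be the distance between $\mathcal H$ and $\mathcal H'$.

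Given $\mathbf y$, say that $\mathbf a$ *beats* $\mathbf a'$ if the type of $(\mathbf a,\mathbf a',\mathbf y)$ is within $\sigma$ of $\mathcal H$. Two codewords cannot beat each other.

The decoder looks for a codeword that is the only match on its page and beats every match on the other pages. There is at most one such codeword, and the decoder outputs its message.

For a distribution $\Pi$ of $(A,A',S,Y)$, put
$$\Delta(\Pi)=D\big(\Pi\ \big\|\ \Pi_{A'S}(a',s)P_A(a)W_s(y|a)\big).$$
Choose the parameter $\beta\le\eta$ so small that
$$\operatorname{dist}(\Pi_S,\mathcal Q)\le\beta,\quad\|\Pi_{A'}-P_A\|\le\beta,\quad\Delta(\Pi)\le2\beta\quad\Longrightarrow\quad\operatorname{dist}(\Pi_{AA'Y},\mathcal H)\le\sigma.\tag{9}$$
Such a $\beta$ exists. Otherwise, take a convergent sequence of counterexamples with $\beta\to0$. By Pinsker's inequality, the limit satisfies $\Pi=\Pi_{A'S}P_AW$. It also has $\Pi_{A'}=P_A$ and $\Pi_S\in\mathcal Q$. So $\Pi_{AA'Y}\in\mathcal H$, with $K=\Pi_{S|A'}$, a contradiction.

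**Step 2: regular pages.** Write $A'=(T',U')$, and set $g(\Pi)=\max\{0,R_0-I_\Pi(U';S|T')\}$. Call a page *regular* if, for every $\mathbf s\in\mathcal S^n$ and every joint type $\Pi_{A'S}$, at most $2^{n(g(\Pi)+\beta)}$ of its codewords have that joint type with $\mathbf s$.

Given $\mathbf t$, this count is binomial. By (4), its mean is at most $4\cdot2^{ng(\Pi)}$. A binomial variable with mean $\mu$ exceeds any $j\ge6\mu$ with probability at most $2^{-j}$. So for large $n$ each condition fails with probability at most $2^{-2^{n\beta}}$. By a union bound, all $N$ pages are regular with probability tending to one.

**Step 3: one regular competitor.** Fix $m,l$, an admissible $\mathbf s$ and a regular page $\mathcal C'$. Draw a fresh page $\mathcal C$. Let $\mathbf a=\mathbf a(m,l)$ be its codeword and let $\mathbf Y\sim W_{\mathbf s}(\cdot|\mathbf a)$. We claim that
$$\Pr[\text{some }\mathbf a'\in\mathcal C'\text{ matches }\mathbf Y\text{ and is not beaten by }\mathbf a]\le2^{-cn}.\tag{10}$$

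Let $\Pi$ be the type of $(\mathbf a,\mathbf a',\mathbf s,\mathbf Y)$ for such an $\mathbf a'$. By (9), $\Delta(\Pi)>2\beta$. Moreover,
$$\begin{aligned}\Delta(\Pi)&\ge I_\Pi(A';A,Y|S)\ \ge\ I_\Pi(U';Y|S,T')\\&\ge I_\Pi(U';Y|T')-I_\Pi(U';S|T')\ \ge\ R_0+3\eta-I_\Pi(U';S|T').\end{aligned}$$
Together these give $\Delta(\Pi)\ge g(\Pi)+2\beta$.

By (4), each fixed $\mathbf a'$ produces the type $\Pi$ with probability at most $2^{-n\Delta(\Pi)}$. By regularity, at most $2^{n(g(\Pi)+\beta)}$ codewords of $\mathcal C'$ can produce it. Summing over types gives $\mathrm{poly}(n)2^{-n\beta}$. This proves (10) for large $n$, because $c\le\beta/2$.

**Step 4: one book for all states.** Fix $m$ and an admissible $\mathbf s$. Suppose $m$ is sent using a given page $\mathcal C$. Define two probabilities over $l$ and the channel noise, including the prefix channel $P_{X|A}$.

- $e_0(\mathcal C)$ is the probability that the sent codeword fails to be the unique match on $\mathcal C$.
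- $e(\mathcal C,\mathcal C')$ is the probability of the event in (10) if $\mathcal C'$ is regular, and is $0$ otherwise.

Put
$$\xi_k=\min\Big\{1,\ e_0(\mathcal C_k)+\sum_{j<k}e(\mathcal C_k,\mathcal C_j)\Big\},\qquad\xi'_k=\min\Big\{1,\ \sum_{j>k}e(\mathcal C_k,\mathcal C_j)\Big\}.$$
If all pages are regular, the error probability for $(m,\mathbf s)$ is at most $\frac1N\sum_k(\xi_k+\xi'_k)$.

The variable $\xi_k$ depends only on $\mathcal C_1,\dots,\mathcal C_k$. By Lemma 5(1) and (10), $\mathbb E[\xi_k|\mathcal C_1,\dots,\mathcal C_{k-1}]\le N2^{-cn}$. Azuma's inequality gives
$$\Pr\Big[\frac1N\sum_k\xi_k>N2^{-cn}+N^{-1/3}\Big]\le\exp(-N^{1/3}/2).$$
Exposing the pages in reverse order gives the same bound for the $\xi_k'$.

Take a union bound over $(m,\mathbf s)$, and combine it with Step 2 and Lemma 6. For large $n$ there is a single secure book whose error is at most $2(N2^{-cn}+N^{-1/3})$, which tends to zero. ∎

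### 6.2 The lower bound

Let $p\notin\mathsf{Sym}^*$ and $0<R<\Gamma(p)$. By Lemma 4, there is $P'$ with $P'_X=p$ and $F_*(P')>R$.

Form $P$ by adding pilot symbols. With probability $1-\varepsilon$, sample from $P'$. With probability $\varepsilon$, let $T$ be a new symbol $*$ and let $U=X$ be uniform on $\mathcal X$. For small $\varepsilon>0$ we still have $F_*(P)>R$. We also have $P_X\notin\mathsf{Sym}^*$, since $\mathsf{Sym}^*$ is closed.

For each $x$, the alphabet $\mathcal A$ now contains a letter $a_x=(*,x)$ that produces the input $x$ with certainty.

Suppose $K$ satisfies (8). Then $J(x)=K(a_x)$ is a symmetrizer. For all $a$ and $x$, (8) applied to the pair $(a_x,a)$ gives
$$W_{K(a)}(\cdot|x)=W_{J(x)}(\cdot|a)=\sum_{x'}P(x'|a)W_{J(x)}(\cdot|x')=\sum_{x'}P(x'|a)W_{J(x')}(\cdot|x).$$
Averaging over $a$ yields $W_{P_AK}=W_{P_XJ}$. Since $P_AK\in\mathcal Q$, this puts $P_X$ in $\mathsf{Sym}^*$, a contradiction. So Proposition 7 applies, and $R$ is achievable.

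### 6.3 The upper bound

Take unassisted codes that achieve a rate $R>0$ with slack $\delta$. Let $\phi$ be the decoder, let $M$ be uniform, and let $\tau$ be the random type of the input $\mathbf X$.

**Claim.** $\Pr[\tau\in\mathsf{Sym}]\to0$.

Group the points of $\mathsf{Sym}$ by support and take a finite net within each group. This covers $\mathsf{Sym}$ by finitely many sets
$$\mathcal B=\{p':\operatorname{supp}p'=\operatorname{supp}p,\ \|p'-p\|\le\delta/2\},\qquad p\in\mathsf{Sym}.$$
Fix one of them, and a symmetrizer $J$ with $pJ\in\mathcal Q$.

Let $(M',\mathbf X',\tau')$ be an independent copy of $(M,\mathbf X,\tau)$. Given $\mathbf X'$, draw the states $S_i\sim J(X_i')$ independently. If $\tau'\in\mathcal B$, all states lie in $\operatorname{supp}pJ$, and $\|\tau'J-pJ\|\le\delta/2$. By Hoeffding's inequality, $\mathbf S$ is then admissible with probability $1-o(1)$, uniformly in $\mathbf X'$.

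Let $E$ be the event $\{\tau\in\mathcal B,\ \tau'\in\mathcal B,\ M\ne M'\}$. Since $\mathbf S$ is independent of $(M,\mathbf X)$, reliability gives $\Pr[E,\ \phi(\mathbf Y)\ne M]=o(1)$.

The law of $\mathbf Y$ given $(\mathbf X,\mathbf X')$ is symmetric in its two arguments. Hence also $\Pr[E,\ \phi(\mathbf Y)\ne M']=o(1)$. On $E$, the value $\phi(\mathbf Y)$ differs from at least one of $M$ and $M'$. So $\Pr[E]=o(1)$, and
$$\Pr[\tau\in\mathcal B]^2\le\Pr[E]+1/|\mathcal M|\to0.$$
This proves the claim.

Now fix a finite set $\mathcal N\subseteq\mathcal Q^2$. For each possible value $p$ of $\tau$, define the nonnegative quantity
$$\ell(p)=\log|\mathcal M|-H(M|\tau=p)+\sum_{(q,r)\in\mathcal N}\big[H(M|\mathbf Y_q,\tau=p)+I(M;\tilde{\mathbf Z}_r|\tau=p)\big].$$
By (7) and $H(\tau)=O(\log n)$, we have $\mathbb E\,\ell(\tau)=o(n)$. By the claim, there are therefore types $p_n\notin\mathsf{Sym}$ with $\ell(p_n)=o(n)$.

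Conditioning on $\tau=p_n$ does not change the channels, because $\tau$ is a function of $\mathbf X$. So (6) gives, for every $(q,r)\in\mathcal N$,
$$\begin{aligned}\log|\mathcal M|&\le I(M;\mathbf Y_q|\tau=p_n)-I(M;\tilde{\mathbf Z}_r|\tau=p_n)+\ell(p_n)\\&\le n\max_{P:\,P_X=p_n}F(P;q,r)+o(n).\end{aligned}$$
Let $\varepsilon>0$. By the uniform continuity noted in Section 3, we can choose $\mathcal N$ so that
$$\min_{(q,r)\in\mathcal N}\ \max_{P:\,P_X=p}F(P;q,r)\le\Gamma(p)+\varepsilon\quad\text{for all }p.$$
Then $R\le\sup_{p\notin\mathsf{Sym}}\Gamma(p)+\varepsilon$. Letting $\varepsilon\to0$ proves the upper bound.

### 6.4 Equality

In case 2, $\mathsf{Sym}=\mathsf{Sym}^*$ by definition. In case 3, both sets are empty, and $\sup_p\Gamma(p)=C_{\rm R}$ by Lemma 4 and Theorem 1.

In case 1, let $[s]=\{s':W_{s'}=W_s\}$. Suppose $J$ is a symmetrizer with $W_{pJ}=W_q$ and $q\in\mathcal Q$. Affine independence gives $(pJ)([s])=q([s])$ for every $s$. Define
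$$J'(s|x)=\begin{cases}J([s]\,|\,x)\,q(s)/q([s])&\text{if }q([s])>0,\\ J(s|x)&\text{otherwise.}\end{cases}$$
Then $W_{J'(x)}=W_{J(x)}$ for all $x$, so $J'$ is a symmetrizer. Also $pJ'=q$. Hence $\mathsf{Sym}^*=\mathsf{Sym}$. This completes the proof of Theorem 2. ∎

## 7. Proof of Corollary 3

Running two codes independently in parallel achieves the sum of their rates. The errors and the leakages at most add.

For the reverse inequality, let $(q_j,r_j)$ attain the minimum in (3) for channel $j$. In (3) for the product, use $q=q_1\times q_2$ and $r=r_1\times r_2$. For any $P_{UX_1X_2}$,
$$I(U;Y_1Y_2)-I(U;\tilde Z_1\tilde Z_2)=\big[I(U;Y_1|\tilde Z_2)-I(U;\tilde Z_1|\tilde Z_2)\big]+\big[I(U;Y_2|Y_1)-I(U;\tilde Z_2|Y_1)\big].$$
The $j$-th bracket is at most $C_{\rm S}(q_j,r_j)$ for channel $j$. This proves additivity. By Theorem 1(a), it also holds for the mean-secrecy capacity in which Conjecture 1 of [3] is stated.

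The product has a symmetrizer if and only if both factors do. In one direction, take the product of the two symmetrizers. In the other, fix the input of one factor and sum out its state and output. Finally, in the unconstrained case $\mathsf{Sym}=\mathcal P(\mathcal X)$ whenever a symmetrizer exists. The statement about $C_{\rm U}$ now follows from Theorem 2. ∎

## 8. Examples

**Example 1: the bound (1) can be zero when the capacity is positive.** Let $\mathcal X=\mathcal S=\{0,1\}$, with no constraint. The main channel is an erasure channel with erasure probability $0.4$ in both states, so $I(U;Y)=0.6\,I(U;X)$. The eavesdropper sees $Z_s=\mathbf 1\{X=s\}\cdot G$, where $G$ is an independent Bernoulli$(0.9)$ variable.

Take any $P_{UX}$ with $X$ nonconstant. By symmetry, assume $b=\Pr[X=1]\le\frac12$. For the binary divergence $d$ in nats, Taylor's formula gives
$$d(a\|b)=\int_b^a\frac{a-t}{t(1-t)}\,dt,\qquad d(0.9a\|0.9b)=\int_b^a\frac{a-t}{t(1-t)}\,\rho(t)\,dt,\qquad\rho(t)=\frac{0.9(1-t)}{1-0.9t}.$$
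The function $\rho$ is decreasing. Its mean on $[\frac12,1]$ is $\bar\rho=1-\frac29\ln5.5>0.62$.

If $a<b$, then $\rho\ge\bar\rho$ on $[a,b]$. If $a>b$, the weight $\frac{a-t}{t(1-t)}$ is also decreasing on $[b,a]$. By Chebyshev's integral inequality, the weighted mean of $\rho$ is then at least its ordinary mean on $[b,a]$, which is at least $\bar\rho$. In both cases $d(0.9a\|0.9b)\ge\bar\rho\,d(a\|b)$.

Averaging over $a=\Pr[X=1|U]$ gives $I(U;Z_1)\ge0.62\,I(U;X)\ge I(U;Y)$. So (1) equals zero.

Now let $T$ be a uniform bit, and let $U=X$ be $T$ flipped with probability $\varepsilon$. Let $h$ be the binary entropy and $f(a)=h(0.9a)-a\,h(0.9)$. Then
$$F_*(P)=0.6\,h(\varepsilon)-\tfrac12\big[f(\varepsilon)+f(1-\varepsilon)\big]=0.15\,\varepsilon\log\tfrac1\varepsilon+O(\varepsilon),$$
which is positive for small $\varepsilon$. There is no symmetrizer, so $C_{\rm U}=C_{\rm R}>0$.

**Example 2: a type constraint gives no dichotomy.** The authors of [1] ask for a dichotomy stating that $C_{\rm U}$ is either $0$ or $C_{\rm R}$. As with cost constraints [11, 8], it fails.

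Let $Y=X\vee S$ on bits, let $Z$ be constant, and let $\mathcal Q=\{q\}$ with $q(1)=\frac34$. The symmetrizers are the maps with $J(1|1)=1$. With $\alpha=p(0)$, we get
$$\mathsf{Sym}=\{\alpha\ge\tfrac14\},\qquad\Gamma(p)=h(\alpha/4)-\alpha\,h(\tfrac14).$$
This function is concave, and its derivative at $\alpha=\frac14$ is $\frac14\log15-h(\frac14)>0$. Theorems 1 and 2 give
$$C_{\rm U}=h(\tfrac1{16})-\tfrac14h(\tfrac14)\approx0.134\ <\ C_{\rm R}=\log\tfrac{283}{256}\approx0.145.$$

## 9. What is not settled

Convexity of $\mathcal Q$ cannot be dropped from Theorem 1. If $\mathcal Q$ consists of point masses, the model is a compound wiretap channel, and the min–max bound can be loose even without an eavesdropper. We do not solve the general compound problem. We also leave open the unassisted capacity when the two bounds of Theorem 2 differ. That can happen only under a state constraint, and only when the distinct main-channel matrices are affinely dependent.
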